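\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}
\newtheorem{rem}[equation]{Remark}
\newtheorem{dfn}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\BB}{\mathfrak{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\sa}{\mathbb{S}}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\et}{\text{\rm\'et}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\cl}{\mathrm{cl}}
\renewcommand{\gg}[2]{\gamma^{{#1}/{#2}}}
\DeclareMathOperator{\CH}{CH}
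\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\coker}{coker}
\newcommand{\fcase}[1]{{\underline{\emph{{#1}}:}}}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}
\title{Codimension 3 cycles and the Rost invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be the variety of Borel subgroups of a strongly inner simple group $G$ of rank $n$ over an arbitrary field. We determine the torsion in the third quotient of the $\gamma$-filtration on $X$, the quotient of the fourth terms of the topological and $\gamma$-filtrations, and the torsion in the Chow group $\CH^3(X)$.

The last group is $(\Z/o)^{\oplus n}$, where $o$ is the order of the Rost invariant of $G$, except that one more summand $\Z/2$ may appear if $G$ has type $E_7$ or $E_8$ and $o\equiv 2 \bmod 4$. We give a cycle that generates this summand and show that it does appear in both types. In characteristic not $2$ we identify it with the non-constant unramified cohomology of $X$ in degree $4$, which we describe by a quadratic form lifting the $2$-part of the Rost invariant.
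\end{abstract}
\maketitle

Let $\BB$ be the variety of Borel subgroups of a strongly inner simple linear algebraic group $G$ of rank $n$ over a field $k$. The ring $K_0(\BB)$ and its \emph{$\gamma$-filtration} depend only on the type of $G$, whereas the \emph{topological filtration} $\tau$ and the Chow groups also reflect the arithmetic of $G$. Garibaldi and Zainoulline \cite[Thm.~3.1, Prop.~3.2]{GZ} measured the difference in degree $2$:
\[
\Tors\gg23(\BB)\simeq\Z/N,\qquad
\tau^3(\BB)/\gamma^3(\BB)\simeq\Z/\tfrac No,\qquad
\Tors\CH^2(\BB)\simeq\Z/o .
\]
Here $N$ is the Dynkin index of $G$ and $o$ is the order of its Rost invariant $r(G)$. In degree $3$ they proved that $2\Tors\gg34(\BB)$ is a quotient of $(\Z/N)^{\oplus n}$, and that so is $4\Tors\CH^3(\BB)$ under the hypothesis $o=N$. They also found the $p$-primary torsion of $\CH^3(\BB)$ for odd primes $p$ dividing $o$ \cite[\S5]{GZ}. Later work supplies integers that annihilate the torsion \cite{BNZ,BZZ}, or computes the $\gamma$-quotients for particular types by means of versal torsors \cite{Ya}.

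In this paper we compute the degree $3$ counterparts of all three groups, with no hypothesis on $k$ or on $o$ (Theorem~\ref{main}). The method also covers semisimple groups (Theorem~\ref{general}). We find $\Tors\gg34(\BB)\simeq(\Z/N)^{\oplus n}$, which suggests that the intersection product
\[
\Tors\CH^2(\BB)\ot\Pic(\BB)\longrightarrow\Tors\CH^3(\BB)
\]
should be an isomorphism. It turns out that this map is always split injective, so that
\[
\Tors\CH^3(\BB)\simeq(\Z/o)^{\oplus n}\oplus\e(G),
\]
and that $\e(G)=0$ unless $G$ has type $E_7$ or $E_8$ and $o\equiv2\bmod4$. In that case $\e(G)$ has order at most $2$. It is generated by $\frac o2(\theta+\theta^*)$, where $\theta$ is the special cycle of \cite{GZ} and $\theta^*$ is its dual. In \S\ref{CH3.sec} we deduce the torsion in $\CH^3$ of every generically split $G$-variety, as well as $\CH^3$ of the torsor that defines $G$.

In \S\ref{nr.sec} we decide when $\e(G)$ vanishes, assuming that the characteristic is not $2$. Choose a quadratic form $\varphi\in I^3(k)$ with Arason invariant $\frac o2r(G)$. Over $k(\BB)$ it falls into $I^4$, and $\e(G)=0$ if and only if the class $e_4(\varphi_{k(\BB)})$ comes from $H^4(k,\Q/\Z(3))$ (Theorem~\ref{nr.thm}). For quadrics, a relation between unramified $H^4$ and torsion in $\CH^3$ was found by Kahn, Rost and Sujatha \cite{KRS}.

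In \S\ref{E7.sec} we show that the exception is real. There are groups of type $E_7$ and of type $E_8$ with $o=2$ and $\Tors\CH^3(\BB)\simeq(\Z/2)^{\oplus(n+1)}$ (Theorem~\ref{E7.thm}). We do not treat codimension $4$ and higher, where the Rost invariant fails to determine the torsion already for spin groups (Remark~\ref{four}).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Preliminaries}\label{prelim.sec}

This section fixes notation and recalls what is known in degrees at most $2$.

\subsection{Filtrations and duality.}\label{fil}
Let $X$ be a smooth quasi-projective variety. We write $\gamma^i(X)$ and $\tau^i(X)$ for the terms of the two filtrations on $K_0(X)$, and $\gg{i}{i+1}(X)$ and $\tau^{i/i+1}(X)$ for their successive quotients. We use the following facts, see \cite[\S15]{Fu} and \cite[\S2]{Kar}. The group $\gamma^i(X)$ is contained in $\tau^i(X)$ with torsion quotient, and the two are equal for $i\le2$. The topological filtration is multiplicative and is preserved by pull-backs. The maps
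\[
\pr\colon\CH^i(X)\to\tau^{i/i+1}(X),\qquad [Z]\mapsto[\mathcal O_Z],
\]
form a surjective ring homomorphism, whose kernel in degree $i\ge1$ is killed by $(i-1)!$.

Let $x\mapsto x^*$ be the duality on $K_0(X)$. If $Z$ is a subvariety of codimension $i$, then at its generic point $\mathcal{E}xt^j(\mathcal O_Z,\mathcal O_X)$ has length $1$ for $j=i$ and vanishes for $j\ne i$. So duality acts on $\tau^{i/i+1}(X)$ by $(-1)^i$. In particular,
\begin{equation}\label{dual}
x\in\tau^3(X)\quad\Longrightarrow\quad x+x^*\in\tau^4(X).
\end{equation}

\subsection{Characteristic maps.}\label{charmap}
Let $G_s$ be a split simply connected semisimple group of rank $n$ over $k$, with split maximal torus $T$, Borel subgroup $B\supset T$ and Weyl group $W$. We write $\alpha_i$, $s_i$ and $\omega_i$ for the simple roots, simple reflections and fundamental weights. A semisimple group $G$ is \emph{strongly inner} if its simply connected cover is the twist of such a $G_s$ by a class $\xi\in H^1(k,G_s)$. Its variety of Borel subgroups is then $\BB=E/B$, where $E$ is a torsor representing $\xi$. We put $\BB_s=G_s/B$.

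Each $\la\in T^*$ gives a line bundle $\LL(\la)$ on $\BB$; we choose the sign so that regular dominant weights give ample bundles. Let $\sa=\bigoplus\sa^m$ be the symmetric algebra of $T^*$, and let $\gamma^m$ be the $m$-th power of the augmentation ideal of $\Z[T^*]$. There are ring homomorphisms
\[
\cc\colon\sa\to\CH(\BB),\quad \la\mapsto c_1(\LL(\la)),\qquad
\cc'\colon\Z[T^*]\to K_0(\BB),\quad e^\la\mapsto[\LL(\la)].
\]
By Panin's theorem \cite{Pa}, $K_0(\BB)$ does not change under field extensions. The map $\cc'$ is onto, its kernel $I'$ is the ideal generated by $\gamma^1\cap\Z[T^*]^W$, and $\gamma^m(\BB)=\cc'(\gamma^m)$; see \cite[\S\S1, 3]{GZ}.

\subsection{The Chern character.}\label{chern}
Let $\ch\colon\Z[T^*]\to\Q[[\omega_1,\dots,\omega_n]]$ be the $W$-equivariant ring homomorphism $e^\la\mapsto\exp(\la)$, and let $\ch_i$ be its component of degree $i$. The involution $(e^\la)^*=e^{-\la}$ lifts the duality of $K_0(\BB)$, and $\ch_i(x^*)=(-1)^i\ch_i(x)$.

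The group $\gamma^m/\gamma^{m+1}$ is spanned by the monomials of degree $m$ in the elements $1-e^{-\omega_i}$, so $\ch_m$ maps it isomorphically onto $\sa^m$. Hence $x$ belongs to $\gamma^m$ if and only if $\ch_i(x)=0$ for all $i<m$. For such an $x$, the polynomial $\ch_m(x)$ has integer coefficients, and the class of $\cc'(x)$ in $\tau^{m/m+1}(\BB)$ is $\pr(\cc(\ch_m(x)))$.

\subsection{Degree 2.}\label{deg2}
Let $G_1,\dots,G_t$ be the simple factors of $G_s$. The group $Q:=(\sa^2)^W$ has a basis $q_1,\dots,q_t$, where $q_j$ is the invariant form of $G_j$ with value $1$ on the short coroots. By \cite[Prop.~2.2]{GZ},
\[
D:=\ch_2\big(\gamma^1\cap\Z[T^*]^W\big)=\bigoplus\nolimits_j N(G_j)\,\Z q_j .
\]
The Dynkin index $N(G_j)$ is $1$ in types $A$ and $C$ (which include $B_2$ and $D_3$). It is $2$ in the other types $B$ and $D$ and in type $G_2$. It is $6$, $6$, $12$, $60$ in types $F_4$, $E_6$, $E_7$, $E_8$ respectively.

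By \S\ref{fil}, the map $\cc\colon\sa^m\to\CH^m(\BB)$ is onto for $m\le2$. After tensoring with $\Q$, its kernel in degree $2$ is $Q\ot\Q$. Putting $Q_\xi:=\ker(\cc\colon Q\to\CH^2(\BB))$, we get $\Tors\CH^2(\BB)=\cc(Q)\simeq Q/Q_\xi$. Moreover, for $x\in\gamma^2$,
\begin{equation}\label{tau3}
\cc'(x)\in\gamma^3(\BB)\iff\ch_2(x)\in D,\qquad
\cc'(x)\in\tau^3(\BB)\iff\ch_2(x)\in Q_\xi .
\end{equation}
In particular $D\subset Q_\xi$.

If $G$ is simple, then $r(G)$ generates the kernel of $H^3(k,\Q/\Z(2))\to H^3(k(\BB),\Q/\Z(2))$, and this kernel is isomorphic to $\Tors\CH^2(\BB)$. See \cite[Prop.~3.2]{GZ}, which rests on \cite{GMS} and \cite{Pe}. In that case $Q=\Z q$, $D=NQ$ and $Q_\xi=oQ$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Special cycles and the map $\sigma$}\label{sigma.sec}

A strongly inner group of type $A$ or $C$ is split, and the Chow ring of its variety of Borel subgroups is torsion-free and generated by divisors \cite{De73}. So the two filtrations coincide and their quotients have no torsion. From now on, unless we say otherwise, \emph{$G_s$ has no factor of type $A$ or $C$}. Then $W$ has no nonzero invariants of degree $1$ or $3$.

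In this section we compute the torsion subgroup of $K_0(\BB)/\gamma^4(\BB)$. All the groups that we want are subquotients of it.

\begin{dfn}\label{special}
For $a=\sum_{i\le l}c_{il}\,\omega_i\omega_l\in Q$ we put
\[
\theta(a):=\sum_{i\le l}c_{il}(1-e^{-\omega_i})(1-e^{-\omega_l}),\qquad
\theta^+(a):=\theta(a)+\theta(a)^* .
\]
Both are additive in $a$. For simple $G$, the element $\theta:=\theta(q)$ is the special cycle of \cite[Def.~3.3]{GZ}, and we write $\theta^+$ for $\theta^+(q)$.
\end{dfn}

\begin{lem}\label{sat}
The product $Q\ot T^*\to\sa^3$ is injective, and its cokernel is torsion-free.
\end{lem}

\begin{proof}
We have $\sa=\sa_1\ot\dots\ot\sa_t$, where $\sa_j$ is the symmetric algebra of the weight lattice of $G_j$. The subgroups $q_j\sa^1_l$ have pairwise different multidegrees, which gives injectivity. Each $q_j$ is primitive, so $\sa_j/(q_j)$ is torsion-free by Gauss's lemma. The cokernel is the part of degree $3$ of the tensor product of these rings.
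\end{proof}

We identify $Q\ot T^*$ with its image in $\sa^3$ and put
\[
L:=\{x\in\gamma^2\mid\ch_2(x)\in Q,\ \ch_3(x)\in Q\ot T^*\ot\Q\},\qquad
\sigma(x):=(\ch_2(x),\ch_3(x)).
\]
For $a\in Q$ and $\la\in T^*$, the elements $\theta^+(a)$ and $\theta(a)(1-e^{-\la})$ lie in $L$, and
\begin{equation}\label{gens}
\sigma(\theta^+(a))=(2a,0),\qquad\sigma\big(\theta(a)(1-e^{-\la})\big)=(0,a\la).
\end{equation}

\begin{prop}\label{sigma.prop}
The map $\sigma$ induces an isomorphism $L/\gamma^4\simeq 2Q\oplus(Q\ot T^*)$. The image of $L$ in $K_0(\BB)/\gamma^4(\BB)$ is the torsion subgroup, and $\sigma$ induces an isomorphism
\[
\Tors\big(K_0(\BB)/\gamma^4(\BB)\big)\simeq(2Q/D)\oplus\big((Q/D)\ot T^*\big).
\]
\end{prop}

\begin{proof}
By \S\ref{chern}, the kernel of $\sigma$ on $L$ is $\gamma^4$. By \eqref{gens}, its image contains $2Q\oplus(Q\ot T^*)$.

For the opposite inclusion, take $x\in L$ and put $a=\ch_2(x)=\sum a_jq_j$. The element $x-x^*$ lies in $\gamma^3$, so $2\ch_3(x)$ has integer coefficients. By Lemma~\ref{sat} it lies in $Q\ot T^*$. The element $x-\theta(a)$ also lies in $\gamma^3$, and therefore
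\begin{equation}\label{parity}
\sum_{i\le l}c_{il}\,\omega_i\omega_l(\omega_i+\omega_l)=-2\ch_3(\theta(a))\ \in\ (Q\ot T^*)+2\,\sa^3,
\end{equation}
where the $c_{il}$ are the coefficients of $a$.

Fix $j$. The group $G_j$ has two fundamental weights $v$, $w$ such that $v^2$, $vw$ and $w^2$ have odd coefficients in $q_j$. Indeed, in type $G_2$ the coefficients are $1,-3,3$. In the other types there are two adjacent long simple roots, for which the coefficients are $1,-1,1$. Reduce \eqref{parity} modulo $2$ and set all other fundamental weights equal to zero. We find that $v^2+vw+w^2$ divides $a_j\,vw(v+w)$ in $\mathbb F_2[v,w]$. As $v^2+vw+w^2$ is irreducible, $a_j$ is even.

Thus $a\in2Q$. Now $x-\theta^+(a/2)$ lies in $\gamma^3$ and has the same $\ch_3$ as $x$. So $\ch_3(x)$ has integer coefficients, and it lies in $Q\ot T^*$ by Lemma~\ref{sat}. This proves the first claim.

The ideal $I'$ is additively generated by the products $\chi y$ with $\chi\in\gamma^1\cap\Z[T^*]^W$ and $y\in\Z[T^*]$. Being $W$-invariant, $\ch_1(\chi)$ and $\ch_3(\chi)$ vanish. Hence $\chi y\in L$ and
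\[
\sigma(\chi y)=\big(\ch_0(y)\ch_2(\chi),\ \ch_1(y)\ch_2(\chi)\big).
\]
Thus $\sigma(I')=D\oplus(D\ot T^*)$, and $L/(I'+\gamma^4)$ is the finite group in the statement. Finally, $L$ is cut out of $\Z[T^*]$ by $\Q$-linear conditions on $\ch$, so $\Z[T^*]/L$ is torsion-free.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Torsion in degree 3}\label{main.sec}

We can now state our main result.

\begin{thm}\label{main}
Let $G$ be a strongly inner simple group of rank $n$ over a field $k$, not of type $A$ or $C$. Let $N$ be its Dynkin index, $o$ the order of its Rost invariant, and $\BB$ its variety of Borel subgroups. Then:
\begin{enumerate}
\item $\Tors\gg34(\BB)\simeq(\Z/N)^{\oplus n}$.
\item $\Tors\CH^3(\BB)\simeq\Tors\tau^{3/4}(\BB)\simeq(\Z/o)^{\oplus n}\oplus\e(G)$. The group $\e(G)$ is zero unless $G$ has type $E_7$ or $E_8$ and $o\equiv2\bmod4$. In that case it has order at most $2$ and is generated by the class of $\frac o2\,\cc'(\theta^+)$.
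\item $\tau^4(\BB)/\gamma^4(\BB)\simeq(\Z/\frac No)^{\oplus n}\oplus\Z/\frac Nm$, where $m=\lcm(2,o)\cdot|\e(G)|$.
\end{enumerate}
\end{thm}

We will deduce it from a statement about semisimple groups, which is also needed in \S\ref{nr.sec}. Put
\[
Q':=\{2a\mid a\in Q\text{ and }\cc'(\theta^+(a))\in\tau^4(\BB)\}.
\]

\begin{thm}\label{general}
Let $G$ be a strongly inner semisimple group with no factor of type $A$ or $C$. Then $2Q_\xi+D\subset Q'\subset2Q\cap Q_\xi$, and:
\begin{enumerate}
\item\label{g1} $\Tors\gg34(\BB)\simeq(Q/D)\ot T^*$.
\item\label{g2} The product $\Tors\CH^2(\BB)\ot\Pic(\BB)\to\Tors\CH^3(\BB)$ is injective. Its image has a complement $\e(G)\simeq(2Q\cap Q_\xi)/Q'$, which $\pr$ identifies with the group of classes of the elements $\cc'(\theta^+(a))$ with $2a\in Q_\xi$.
\item\label{g3} $\tau^4(\BB)/\gamma^4(\BB)\simeq(Q'/D)\oplus\big((Q_\xi/D)\ot T^*\big)$.
\end{enumerate}
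\end{thm}

The passage from $K_0$ to Chow groups is provided by the next proposition, in which factors of type $A$ and $C$ are allowed. It combines a theorem of Merkurjev with a standard use of the Brown--Gersten--Quillen spectral sequence; compare \cite[\S3]{KM} and \cite{Fi}.

\begin{prop}\label{BGQ}
Let $X$ be any projective homogeneous variety under a strongly inner semisimple group. Then $\pr\colon\CH^3(X)\to\tau^{3/4}(X)$ is an isomorphism. In particular, $\CH^3(X)$ is finitely generated.
\end{prop}

\begin{proof}
The map $\pr$ is the edge map $E_2^{3,-3}\to E_\infty^{3,-3}$ of the spectral sequence $E_2^{i,j}=H^i(X,\KK_{-j})\Rightarrow K_{-i-j}(X)$ of \cite[\S7]{Qu}. Two differentials arrive at this place. One starts from a subgroup of $H^0(X,\KK_1)=k^\times$, and it vanishes because constants lift to $K_1(X)$. The other starts from $H^1(X,\KK_2)$.

By \cite{Me95}, $H^1(X,\KK_2)$ injects into the Galois invariants of $H^1(X_\sep,\KK_2)=\Pic(X_\sep)\ot k_\sep^\times$. We have $X=E/P$ for a parabolic subgroup $P$ of $G_s$, and every line bundle on $X_\sep$ comes from a character of $P$. So $\Pic(X)=\Pic(X_\sep)$, and the invariants are $\Pic(X)\ot k^\times$. It follows that $H^1(X,\KK_2)$ is generated by the classes of constants $c\in k^\times$ on prime divisors $Z\subset X$. Such a constant lifts to $K_1$ of the category of coherent sheaves on $Z$, so all differentials vanish on its class. The last claim holds because $K_0(X)$ is finitely generated \cite{Pa}.
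\end{proof}

To bound $\tau^4(\BB)$ from above we use divided differences.

\begin{lem}\label{dem}
Let $x\in\Z[T^*]$ and put $y=(x-s_ix)/(e^{\alpha_i}-1)\in\Z[T^*]$. If $\cc'(x)\in\tau^4(\BB)$, then $\cc'(y)\in\tau^3(\BB)$.
\end{lem}

\begin{proof}
Let $P_i\supset B$ be the minimal parabolic subgroup attached to $\alpha_i$. The projection $\pi\colon\BB\to E/P_i$ is smooth and projective of relative dimension $1$, so $\pi^*\pi_*$ maps $\tau^4(\BB)$ into $\tau^3(\BB)$. Demazure's formula \cite{De74}, which may be checked over $k_\sep$, says that
\[
\pi^*\pi_*\,\cc'(x)=\cc'\Big(\frac{x-e^{-\alpha_i}s_ix}{1-e^{-\alpha_i}}\Big)=\cc'(x)+\cc'(y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Identify the torsion subgroup of $K_0(\BB)/\gamma^4(\BB)$ with
\[
M:=(2Q/D)\oplus\big((Q/D)\ot T^*\big)
\]
by Proposition~\ref{sigma.prop}. By \eqref{tau3}, an element of $M$ comes from $\gamma^3(\BB)$ if and only if its first component is zero. This is \eqref{g1}. In the same way,
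\begin{equation}\label{M3}
\Tors\big(\tau^3(\BB)/\gamma^4(\BB)\big)=\big((2Q\cap Q_\xi)/D\big)\oplus\big((Q/D)\ot T^*\big).
\end{equation}

The group $M_4:=\tau^4(\BB)/\gamma^4(\BB)$ is torsion, so it is a subgroup of \eqref{M3}. By \eqref{gens}, $Q'$ is the inverse image in $2Q$ of the intersection of $M_4$ with the first summand. Hence $D\subset Q'\subset2Q\cap Q_\xi$.

Let $a\in Q_\xi$, so that $\cc'(\theta(a))\in\tau^3(\BB)$. Then $2a\in Q'$ by \eqref{dual}. Also $\cc'(\theta(a)(1-e^{-\la}))\in\tau^4(\BB)$ for every $\la\in T^*$. So $M_4$ contains $(Q_\xi/D)\ot T^*$.

Conversely, let $x\in L$ satisfy $\cc'(x)\in\tau^4(\BB)$, and write $\ch_3(x)=\sum_lb_l\omega_l$ with $b_l\in Q$. The forms $\ch_2(x)$ and $b_l$ are $W$-invariant, and $s_i\omega_l=\omega_l-\delta_{il}\alpha_i$. Hence
\[
\ch(x-s_ix)=b_i\alpha_i+(\text{terms of degree}\ge4).
\]
The element $y$ of Lemma~\ref{dem} therefore lies in $\gamma^2$ and has $\ch_2(y)=b_i$. That lemma and \eqref{tau3} give $b_i\in Q_\xi$, for every $i$. So the second component of any element of $M_4$ lies in $(Q_\xi/D)\ot T^*$. Together with the preceding paragraph, this shows that
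\[
M_4=(Q'/D)\oplus\big((Q_\xi/D)\ot T^*\big),
\]
which is \eqref{g3}.

Since $M_4$ is torsion, $\Tors\tau^{3/4}(\BB)$ is the quotient of \eqref{M3} by $M_4$. By Proposition~\ref{BGQ},
\[
\Tors\CH^3(\BB)\simeq\big((2Q\cap Q_\xi)/Q'\big)\oplus\big((Q/Q_\xi)\ot T^*\big).
\]
By \eqref{gens}, the element $a\ot\la$ of the second summand is the cycle $\cc(a)\cc(\la)$, and the element $2a$ of the first summand is the class of $\cc'(\theta^+(a))$. As $Q/Q_\xi=\Tors\CH^2(\BB)$ and $T^*=\Pic(\BB)$, this proves \eqref{g2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Here $D=NQ$ and $Q_\xi=oQ$, where $N$ is even and $o$ divides $N$. So
\[
\gcd(2o,N)\,Q\ \subset\ Q'\ \subset\ \lcm(2,o)\,Q .
\]
If $o$ is odd, both outer terms are $2oQ$. If $o$ is even and $N/o$ is odd, both are $oQ$. In the remaining case they are $2oQ$ and $oQ$. By the list in \S\ref{deg2}, this case occurs exactly when the type is $E_7$ or $E_8$ and $o\equiv2\bmod4$. In all cases $Q'=mQ$. Now apply Theorem~\ref{general} and Proposition~\ref{BGQ}.
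\end{proof}

\begin{dfn}\label{z.def}
Let $u=\cc(a)$ be an element of $\Tors\CH^2(\BB)$ with $2u=0$. We write $z(u)\in\e(G)$ for the class of $\cc'(\theta^+(a))$. As $2Q_\xi\subset Q'$, it does not depend on the choice of $a\in Q$. Thus $z$ is a homomorphism from the $2$-torsion of $\CH^2(\BB)$ onto $\e(G)$.
\end{dfn}

\begin{rem}
Adding factors of type $A$ or $C$ to $G$ multiplies $\BB$ by a cellular variety $\BB_0$. This adds the summand $\Tors\CH^2(\BB)\ot\Pic(\BB_0)$ to $\Tors\CH^3(\BB)$. So the decomposition in Theorem~\ref{general}\eqref{g2} holds for every strongly inner semisimple group, with $\e(G)$ computed from the other factors.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Generically split varieties and torsors}\label{CH3.sec}

In this section $G$ is as in Theorem~\ref{main}. The first corollary replaces the estimates of \cite[\S5]{GZ} by an equality.

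\begin{cor}\label{gensplit}
Let $X$ be a projective homogeneous $G$-variety whose function field splits $G$, and let $\rho$ be the rank of $\Pic(X)$. Then
\[
\Tors\CH^3(X)\simeq(\Z/o)^{\oplus\rho}\oplus\e(G).
\]
\end{cor}

\begin{proof}
The motivic decomposition of \cite[Thm.~3.7]{PSZ} gives
\[
\Tors\CH^3(\BB)\simeq(\Tors\CH^2(X))^{\oplus(n-\rho)}\oplus\Tors\CH^3(X),
\]
see \cite[Lemma~5.3]{GZ}. Also $\Tors\CH^2(X)\simeq\Z/o$ by \cite[Prop.~3.2]{GZ}. The claim follows from Theorem~\ref{main} by cancellation for finite abelian groups.
\end{proof}

\begin{cor}\label{torsor}
For the torsor $E$, the group $\CH^3(E)$ is $\Z/2$ if $o$ is odd, and it is isomorphic to $\e(G)$ if $o$ is even.
\end{cor}

\begin{proof}
Since $E\to\BB$ is a $B$-torsor, $\CH(E)$ is the quotient of $\CH(\BB)$ by the ideal generated by $\cc(T^*)$. As $\CH^2(\BB)=\cc(\sa^2)$, we get $\CH^3(E)=\CH^3(\BB)/\cc(\sa^3)$. By Proposition~\ref{BGQ} this is $\tau^3(\BB)/(\gamma^3(\BB)+\tau^4(\BB))$. By \eqref{tau3} and the description of $M_4$ above, it is $Q_\xi/Q'=oQ/mQ$.
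\end{proof}

\begin{rem}\label{four}
Let $\pi$ be an anisotropic $4$-fold Pfister form in characteristic not $2$, and let $G=\Spin(\pi)$. Then $r(G)=0$, just as for the split group. But the motive of $\BB$ contains the Rost motive of $\pi$, which by a theorem of Rost has nonzero torsion in $\CH^4$, see \cite{KM02}. So in codimension $4$ the type and the Rost invariant do not determine the torsion.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Unramified cohomology and the Arason invariant}\label{nr.sec}

We now give a cohomological description of $\e(G)$. In this section the characteristic of $k$ is not $2$. If it is positive, we invert it in all coefficient groups; this does not affect $\e(G)$. For a field $F$ we put $H^i(F)=H^i(F,\Q/\Z(i-1))$. For a smooth projective variety $Y$ we write $H^4_\nr(Y)\subset H^4(k(Y))$ for the unramified subgroup.

The norm residue isomorphism theorem \cite{Vo} yields exact sequences, natural in $Y$,
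\begin{gather}
0\to\CH^2(Y)\xrightarrow{\cl}H^4_\et(Y,\Z(2))\to H^3(k(Y)),\label{wt2}\\
H^5_\et(Y,\Z(3))\to H^4_\nr(Y)\xrightarrow{\partial}\CH^3(Y)\xrightarrow{\cl}H^6_\et(Y,\Z(3)),\label{wt3}
\end{gather}
see \cite[\S2]{Ka12}. The unlabelled maps are restrictions to the generic point, and $\cl$ is an isomorphism after tensoring with $\Q$.

We write $I^d(F)$ for the powers of the fundamental ideal of the Witt ring, and $e_d\colon I^d(F)\to H^d(F)$ for the usual invariant; $e_3$ is the Arason invariant. The kernel of $e_d$ is $I^{d+1}(F)$, and its image is the $2$-torsion of $H^d(F)$. We refer to \cite{EKM} for the theory of quadratic forms.

\subsection*{Two lemmas}
The first lemma is a special case of Kahn's computation of the \'etale motivic cohomology of geometrically cellular varieties \cite{Ka99}. We include a direct proof.

\begin{lem}\label{etale}
Let $Y$ be the variety of Borel subgroups of a strongly inner semisimple group. Pull-back and products give isomorphisms
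\begin{gather*}
H^3(k)\simeq\Tors H^4_\et(Y,\Z(2)),\\
H^5(k,\Q/\Z(3))\oplus\big(H^3(k)\ot\Pic(Y)\big)\simeq\Tors H^6_\et(Y,\Z(3)).
\end{gather*}
The kernel of $\partial$ is the image of $H^4(k)$ in $H^4_\nr(Y)$.
\end{lem}

\begin{proof}
Put $A^j=\CH^j(Y_\sep)$. For $j\le2$ the map $\CH^j(Y)\to A^j$ is onto by \S\ref{deg2}, and we fix a section of it. For the structure map $f\colon Y\to\Spec k$, cycle classes then give a morphism
\[
\bigoplus\nolimits_{j\le2}A^j\ot\Q/\Z(d-j)[-2j]\to Rf_*\Q/\Z(d).
\]
Since $Y_\sep$ is cellular, its cone has no cohomology in degrees $\le5$. Therefore
\begin{equation}\label{leray}
H^i_\et(Y,\Q/\Z(d))=\bigoplus\nolimits_{j\le2}A^j\ot H^{i-2j}(k,\Q/\Z(d-j))\qquad(i\le5).
\end{equation}

Let $d$ be $2$ or $3$. We have $H^{2d-1}(Y,\Q(d))=A^{d-1}\ot k^\times\ot\Q$. Indeed, this holds over a finite Galois splitting field by cellularity, and we may take Galois invariants. So the image of this group in $H^{2d-1}_\et(Y,\Q/\Z(d))$ is the summand $A^{d-1}\ot k^\times\ot\Q/\Z$ of \eqref{leray}, with $j=d-1$. The quotient by this image is $\Tors H^{2d}_\et(Y,\Z(d))$. This gives the two isomorphisms.

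The kernel of $H^5(Y,\Q(3))\to H^5_\et(Y,\Q/\Z(3))$ is, by the same computation, the image of $A^2\ot k^\times$. Hence $H^5_\et(Y,\Z(3))$ is generated by the images of $A^2\ot k^\times$ and of $H^4_\et(Y,\Q/\Z(3))$. Products with cycles of positive codimension vanish at the generic point. So only the summand $H^4(k)$ of \eqref{leray} contributes to the image in $H^4_\nr(Y)$, and we conclude by \eqref{wt3}.
\end{proof}

By Lemma~\ref{etale} and \eqref{wt2}, the map $\cl$ identifies $\Tors\CH^2(Y)$ with the kernel of $H^3(k)\to H^3(k(Y))$, compatibly with pull-backs. We use this identification below.

\begin{lem}\label{tower}
Let $\psi\in I^4(F)$ be a form of dimension at least $8$, and let $Y$ be the variety of Borel subgroups of $\Spin(\psi)$. Then the kernel of $H^4(F)\to H^4(F(Y))$ is $\{0,e_4(\psi)\}$.
\end{lem}

\begin{proof}
We use the following theorem of Kahn, Rost and Sujatha \cite{KRS}. The kernel of the restriction of $H^4$ to the function field of a quadratic form has order at most $2$ if the form has dimension $>8$, and it is zero if the form has dimension $>16$.

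Since $\psi$ is hyperbolic over $F(Y)$, the class $e_4(\psi)$ is in the kernel. Let $F=F_0\subset\dots\subset F_h$ be the generic splitting tower of $\psi$, with anisotropic kernels $\psi_0,\dots,\psi_{h-1}$. The variety $Y$ is rational over $F_h$, so a class killed by $F(Y)$ is killed by $F_h$. We may thus assume $h\ge1$.

The dimensions of the $\psi_i$ decrease strictly, and they are at least $16$ by the Arason--Pfister theorem. So $H^4(F)\to H^4(F_{h-1})$ is injective. If $\dim\psi_{h-1}>16$, the last step is injective too. Otherwise $\psi_{h-1}$ is similar to an anisotropic $4$-fold Pfister form, and the kernel of the last step is generated by $e_4(\psi_{h-1})=e_4(\psi)_{F_{h-1}}\ne0$.
\end{proof}

\subsection*{The criterion}
We compare $G$ with the spin group of a form that represents its Rost invariant. Such forms are used for a different purpose in \cite{GHZ}.

\begin{thm}\label{nr.thm}
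Let $G$ be as in Theorem~\ref{general}, and put $K=k(\BB)$. Then $\partial$ induces an isomorphism
\[
\coker\big(H^4(k)\to H^4_\nr(\BB)\big)\simeq\e(G).
\]
If $u\in\Tors\CH^2(\BB)\subset H^3(k)$ satisfies $2u=0$ and $\varphi\in I^3(k)$ has $e_3(\varphi)=u$, then $\varphi_K\in I^4(K)$, the class $e_4(\varphi_K)$ is unramified, and
\[
\partial(e_4(\varphi_K))=z(u).
\]
In particular, let $G$ be simple with $o$ even, and let $e_3(\varphi)=\frac o2r(G)$. Then $\e(G)=0$ if and only if $e_4(\varphi_K)$ comes from $H^4(k)$.
\end{thm}

\begin{proof}
Write $C$ for the cokernel, and let $u$ and $\varphi$ be as stated. Since $u_K=0$, we have $\varphi_K\in I^4(K)$. The second residue forms of $\varphi_K$ along the divisors of $\BB$ vanish, so $e_4(\varphi_K)$ is unramified. Its class $\beta(u)\in C$ does not depend on $\varphi$, which is unique modulo $I^4(k)$. The map $\beta$ is additive.

\smallskip
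\fcase{An auxiliary variety} Suppose $u\ne0$, so that $\dim\varphi\ge8$. The group $\Spin(\varphi)$ is strongly inner of type $D$, and its Rost invariant is $u$ \cite[\S31.B]{KMRT}. Let $\BB_\varphi$ be its variety of Borel subgroups and $q_\varphi$ its invariant form. By \S\ref{deg2}, $\cc(q_\varphi)$ generates $\Tors\CH^2(\BB_\varphi)=\{0,u\}$.

Choose $a\in Q$ with $\cc(a)=u$, and put $Y=\BB\times\BB_\varphi$. Then $\cc(a-q_\varphi)=u-u=0$ in $\CH^2(Y)$. We apply the inclusion $2Q_\xi+D\subset Q'$ of Theorem~\ref{general} to the group $G\times\Spin(\varphi)$. As $\Spin(\varphi)$ has Dynkin index $2$, the element $2a=2(a-q_\varphi)+2q_\varphi$ lies in the left side. Hence $\cc'(\theta^+(a))\in\tau^4(Y)$, and by Proposition~\ref{BGQ}
\begin{equation}\label{dies}
z(u)_Y=0\quad\text{in }\CH^3(Y).
\end{equation}

\smallskip
\fcase{The isomorphism} The group $\Pic(\BB)$ is a direct summand of $\Pic(Y)$. By Lemma~\ref{etale}, the pull-back $\Tors H^6_\et(\BB,\Z(3))\to\Tors H^6_\et(Y,\Z(3))$ is therefore injective. So \eqref{dies} gives $\cl(z(u))=0$. As $u$ was arbitrary, $\cl$ vanishes on $\e(G)$.

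On the summand $\Tors\CH^2(\BB)\ot\Pic(\BB)$, the map $\cl$ is the inclusion into $H^3(k)\ot\Pic(\BB)$. Since the kernel of $\cl$ on $\CH^3(\BB)$ is torsion, Theorem~\ref{general}\eqref{g2} shows that it equals $\e(G)$. By \eqref{wt3} and Lemma~\ref{etale}, $\partial$ maps $C$ isomorphically onto $\e(G)$.

\smallskip
\fcase{The formula} Put $\alpha=\partial^{-1}\circ z$, a homomorphism onto $C$. For $u\ne0$, let $w\in H^4_\nr(\BB)$ represent $\alpha(u)$. By \eqref{dies} we have $\partial(w_Y)=0$. By Lemma~\ref{etale}, there is $c\in H^4(k)$ such that $w-c_K$ vanishes over $k(Y)=K(\BB_\varphi)$. By Lemma~\ref{tower}, $w-c_K$ is $0$ or $e_4(\varphi_K)$.

Thus $\alpha$ and $\beta$ agree outside $\ker\alpha$. If $\alpha=0$, then $C=0$ and $\beta=0$. Otherwise $\ker\alpha$ is a proper subgroup, so its complement generates the whole group. In both cases $\alpha=\beta$.
\end{proof}

\begin{cor}\label{short}
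Let $G$ be simple with $o$ even. If $\frac o2r(G)$ is the Arason invariant of a form of dimension $<16$, then $\e(G)=0$. This applies whenever $\frac o2r(G)$ is a sum of at most two symbols in $H^3(k,\Z/2)$.
\end{cor}

\begin{proof}
By the Arason--Pfister theorem, such a form becomes hyperbolic over $K$. A difference of two $3$-fold Pfister forms is Witt equivalent to a form of dimension $14$.
\end{proof}

\begin{ex}\label{symbol}
The inclusions $\Spin_8\subset E_7\subset E_8$ given by Dynkin subdiagrams have Rost multiplier $1$. So an anisotropic $3$-fold Pfister form yields groups of types $E_7$ and $E_8$ whose Rost invariant is a nonzero symbol. They have $o=2$ and $\e(G)=0$.
\end{ex}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Extra torsion in types $E_7$ and $E_8$}\label{E7.sec}

It remains to show that $\e(G)$ can be nonzero. The characteristic is again arbitrary.

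\begin{thm}\label{E7.thm}
Every field has an extension $k$ over which there are strongly inner groups $G$ of type $E_7$ and of type $E_8$ with $o=2$ and $\e(G)\ne0$. For these groups $\Tors\CH^3(\BB)\simeq(\Z/2)^{\oplus(n+1)}$.
\end{thm}

Let $k_0$ be an algebraically closed field and let $G_s$ be of type $E_7$ over $k_0$. The root subsystem $A_7$ gives a subgroup $H\simeq\SL_8/\mu_2$ containing $T$. We will twist $G_s$ by a generic $H$-torsor. The degree $3$ invariants of groups such as $H$, and their relation to the Rost invariant, were studied by Bermudez and Ruozzi \cite{BR}.

The representation ring $R(H)$ is the ring of invariants of the symmetric group $S_8$ in $\Z[T^*]$. Let $J$ be the ideal of $\Z[T^*]$ generated by $\gamma^1\cap R(H)$; it contains $I'$. Let $x_1,\dots,x_8\in T^*\ot\Q$ be the weights of the standard representation of $\SL_8$, so that $\sum x_i=0$. The invariant form of $E_7$ is $q=\frac12\sum x_i^2$, because it is $S_8$-invariant and takes the value $1$ on the coroots of $H$. Put $p=\frac16\sum x_i^3$. For $V\in R(\SL_8)$ define $N_2(V)$ and $N_3(V)$ by
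\[
\ch(V)=\dim V+N_2(V)\,q+N_3(V)\,p+(\text{terms of degree}\ge4).
\]

\begin{lem}\label{cong}
We have $N_2(R(H))=2\Z$, and $N_3(V)\equiv2N_2(V)\bmod8$ for all $V\in R(H)$. Consequently $\theta^+\notin J+\gamma^4$.
\end{lem}

\begin{proof}
The maps $N_2$ and $N_3$ are additive and satisfy
\[
N_i(VV')=N_i(V)\dim V'+N_i(V')\dim V .
\]
The ring $R(\SL_8)$ is the polynomial ring in the exterior powers $\rho_1,\dots,\rho_7$ of the standard representation. Expanding their characters and using $\sum x_i=0$, we find the integers
\[
N_2(\rho_j)=\tbinom6{j-1},\qquad N_3(\rho_j)=\tbinom7{j-1}-3\tbinom6{j-2}+2\tbinom5{j-3}.
\]

The subring $R(H)$ is generated by $\rho_2$, $\rho_4$, $\rho_6$ and the products $\rho_i\rho_j$ with $i$ and $j$ odd. On the first three, $(N_2,N_3)$ takes the values $(6,4)$, $(20,0)$ and $(6,-4)$. On the products both numbers are divisible by $8$, since $\dim\rho_i$ is $8$ or $56$ for odd $i$. The elements $V$ with $N_2(V)$ even and $N_3(V)\equiv2N_2(V)\bmod8$ form a subring, and it contains all these generators. As $\gcd(6,20)=2$, the first two claims follow.

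Suppose that $\theta^+\equiv\sum V_if_i\bmod\gamma^4$, with $V_i\in\gamma^1\cap R(H)$ and $f_i\in\Z[T^*]$. Put $V=\sum\ch_0(f_i)V_i\in R(H)$. Applying $\ch_2$ and $\ch_3$ and using \eqref{gens}, we get
\[
2q=N_2(V)\,q,\qquad 0=N_3(V)\,p+q\sum N_2(V_i)\ch_1(f_i).
\]
The basic invariant $p$ of $S_8$ is not divisible by $q$. So $N_2(V)=2$ and $N_3(V)=0$, which contradicts the congruence.
\end{proof}

Choose a representation of $H$ with an invariant open subset $U$ whose complement has codimension at least $4$, such that $U\to U/H$ is a torsor over a quasi-projective variety \cite[\S1]{To}. Put $k=k_0(U/H)$. Let $\xi\in H^1(k,G_s)$ be induced from the generic fiber of $U\to U/H$, and let $G$ and $\BB$ be the corresponding twists of $G_s$ and $\BB_s$.

\begin{lem}\label{generic}
If $x\in\Z[T^*]$ and $\cc'(x)\in\tau^4(\BB)$, then $x\in J+\gamma^4$.
\end{lem}

\begin{proof}
The variety $\BB$ is the generic fiber of $Y:=(U\times\BB_s)/H\to U/H$. Taking closures of subvarieties, we lift $\cc'(x)$ to an element $y\in\tau^4(Y)$.

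Since $G_s$ is simply connected, the map $R(B)\ot_{R(G_s)}K_0^{G_s}(X)\to K_0^B(X)$ is an isomorphism for every smooth $G_s$-variety $X$ \cite[Prop.~4.1]{Me97}. For $X=G_s/H$ this says that $R(H)\ot\Z[T^*]$ maps onto $K_0^B(G_s/H)=K_0^H(\BB_s)$. By homotopy invariance and localization, the last group maps onto $K_0(Y)$. So $y$ is the image of some $\sum V_i\ot f_i\in R(H)\ot\Z[T^*]$. The bundles defined by representations of $H$ come from $U/H$, so they are trivial on $\BB$. Therefore
\[
x\equiv\sum(\dim V_i)f_i\mod I',\qquad\text{and so}\qquad x\equiv g:=\sum V_if_i\mod J .
\]

As $-1\in W$, there is a $T$-fixed point of $\BB_s$ at which $T$ acts on the fiber of each $\LL(\la)$ by $\la$. It defines a morphism $U/T\to Y$. The pull-back of $y$ is the image of $g$ under $\Z[T^*]=R(T)\to K_0(U/T)$, and it lies in $\tau^4(U/T)$.

For $i\le3$ the group $\CH^i(U/T)=\sa^i$ is torsion-free, so $\pr$ maps it isomorphically onto $\tau^{i/i+1}(U/T)$. Hence $\gamma^i/\gamma^{i+1}\to\tau^{i/i+1}(U/T)$ is injective for $i\le3$. It follows that $g\in\gamma^4$.
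\end{proof}

\begin{proof}[Proof of Theorem~\ref{E7.thm}]
\fcase{Type $E_7$} Take $G$ as above. By Merkurjev's theorem \cite[Thm.~3.9]{Me16}, over the algebraically closed field $k_0$ the group of normalized invariants of $H$-torsors with values in $H^3(-,\Q/\Z(2))$ embeds in the quotient of $(\sa^2)^{S_8}=\Z q$ by the subgroup generated by the second Chern classes of representations of $H$. By Lemma~\ref{cong} this quotient is $\Z/2$. The restriction of the Rost invariant of $G_s$ to $H$ is such an invariant, so $o$ divides $2$.

By Lemmas \ref{cong} and \ref{generic}, we have $\cc'(\theta^+)\notin\tau^4(\BB)$, that is, $2q\notin Q'$. Since $2oq\in Q'$, we get $o=2$. Then $2q\in2Q\cap Q_\xi$, and so $\e(G)\ne0$.

\smallskip
\fcase{Type $E_8$} The group $G_s$ is the derived group of a Levi subgroup of the split group of type $E_8$. Let $G'$ be the twist of the latter by the image of $\xi$, and let $\BB'$ be its variety of Borel subgroups. The invariant form of $E_8$ becomes that of $E_7$ on setting $\omega_8=0$. So the Rost multiplier is $1$, and $r(G')=r(G)$ has order $2$.

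The inclusion of groups induces an embedding $\BB\hookrightarrow\BB'$. Under it $\LL(\omega_i)$ restricts to $\LL(\omega_i)$ for $i\le7$, and $\LL(\omega_8)$ restricts to the trivial bundle. So the class $\cc'(\theta^+)$ of $\BB'$ restricts to that of $\BB$. It therefore does not lie in $\tau^4(\BB')$, and $\e(G')\ne0$.
\end{proof}

Together with Example~\ref{symbol}, this shows that $E_7$ and $E_8$ are exactly the types for which the order of the Rost invariant does not determine $\Tors\CH^3(\BB)$. Theorem~\ref{nr.thm} and Corollary~\ref{short} give two further consequences.

\begin{cor}
Let $G$ be as in Theorem~\ref{E7.thm}, in characteristic not $2$. Then $H^4(k)\to H^4_\nr(\BB)$ is not surjective. Moreover, $r(G)$ lies in $H^3(k,\Z/2)$ but is not the Arason invariant of any form of dimension $<16$. $\hfill\qed$
\end{cor}

\end{document}
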